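\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\title[A sharp radius 1 irreducibility criterion]{A sharp radius 1 irreducibility criterion for locally $2$-transitive lattices in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\FF}{\mathbf F}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}

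\begin{document}

\begin{abstract}
Consider a group acting regularly on the vertices of a product of two trees of degrees $d_1\ge d_2\ge3$, with $2$-transitive local actions $F_1,F_2$. Caprace gave a short list of degrees outside which the group is irreducible, assuming that $F_i\ge\Alt(d_i)$ whenever $d_i\ge7$. For all but finitely many pairs of degrees, we remove that assumption and find the exact exceptions. Reducibility forces $F_1\ge\Alt(d_1)$, and it is possible precisely when $d_1$ lies in a certain finite set attached to $F_2$. We also show that, for every $d_2\ge6$, all eight values in the generic part of Caprace's list occur. This answers his question whether infinitely many do.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Wise \cite{Wise} and Burger--Mozes \cite{BM2}, irreducible lattices in products of trees have been a major source of finitely presented groups with few finite quotients. It is therefore useful to be able to recognize irreducibility from a small amount of local data.

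Let $\TT_1,\TT_2$ be regular trees of degrees $d_1,d_2\ge3$. A \textbf{BMW-group of degree $(d_1,d_2)$} is a group $\Gamma\le\Aut(\TT_1)\times\Aut(\TT_2)$ acting regularly on $V\TT_1\times V\TT_2$. It is \textbf{reducible} if the kernels of its actions on the two trees generate a subgroup of finite index, and \textbf{irreducible} otherwise. The \textbf{local action} of a vertex-transitive group on a graph is the permutation group that a vertex stabilizer induces on the edges at that vertex. We write $F_i$ for the local action of $\Gamma$ on $\TT_i$.

Suppose that $d_1\ge d_2$, that both $F_i$ are $2$-transitive, and that $F_i\ge\Alt(d_i)$ if $d_i\ge7$. Caprace's criterion \cite[Theorem~1.2]{Cap} then confines the degrees of a reducible $\Gamma$ to an explicit list. Apart from finitely many pairs with $d_2\le6$, the list consists of the pairs with $d_2\ge6$ and $d_1\in\mathcal E(d_2)$, where
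\[
\mathcal E(d)=\Big\{h-1,\ \frac h2,\ \frac h2-1\ \Big|\ h=d!,\ \frac{d!(d-1)!}2,\ d!(d-1)!\Big\}
\]
is a set of eight numbers. Reducible examples with $d_2\le5$ are recorded in \cite{Cap}, using Cayley graphs such as those of \cite{Con,LL}. That paper asks which exceptional values occur, and whether infinitely many do.

Our aim is a criterion that applies to all $2$-transitive groups and has no superfluous exception. Let $F\le\Sym(d)$ be $2$-transitive. An \textbf{$F$-pair} is a pair $L\le\Lambda$ of automorphism groups of the $d$-regular tree such that $L$ is regular on the vertices, $\Lambda$ has local action $F$, and $h=|\Lambda:L|$ is finite. Let $\DD(F)$ be the set of the following numbers, taken over all $F$-pairs:
\begin{enumerate}[(a)]
\item $h-1$;
\item $h/2$, if $L$ lies in a subgroup $\Lambda_0$ of index $2$ in $\Lambda$;
\item $h/2-1$, if moreover $L$ is normalized by an involution of $\Lambda\setminus\Lambda_0$ that fixes a vertex.
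\end{enumerate}
The number $h$ is the order of a vertex stabilizer in $\Lambda$. It is a multiple of $|F|$, and it is bounded in terms of $d$ by \cite{TW}, so $\DD(F)$ is finite. We shall see that $\DD(\Sym(d))=\mathcal E(d)$ for $d\ge8$.

\begin{thm}\label{thm:main}
There is a constant $c$ with the following property. Let $d_1\ge d_2\ge3$ with $d_1\ge c$, and let $F\le\Sym(d_2)$ be any $2$-transitive group. A reducible BMW-group of degree $(d_1,d_2)$ with $F_1$ $2$-transitive and $F_2\cong F$ exists if and only if $d_1\in\DD(F)$. Every such group satisfies $F_1\ge\Alt(d_1)$.
\end{thm}

The next statement is an immediate consequence.

\begin{cor}\label{cor:crit}
A BMW-group with $2$-transitive local actions and $d_1\ge\max\{d_2,c\}$ is irreducible if $F_1\not\ge\Alt(d_1)$, or if $|F_2|$ divides neither $2d_1$ nor $2d_1+2$. In particular it is irreducible if $d_1<\binom{d_2}2-1$.
\end{cor}

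The last bound is optimal. If $L$ is the free product of $d$ groups of order $2$, then $L\le L\rtimes F$ is an $F$-pair. For a prime power $d\equiv3\pmod4$ and $F=\AGL_1(d)$, it satisfies (c), so that $\binom d2-1\in\DD(F)$.

When the local action of larger degree contains the alternating group, no unspecified constant is needed.

\begin{thm}\label{thm:alt}
Let $\Gamma$ be a BMW-group with $d_1\ge\max\{d_2,11\}$, with $F_1\ge\Alt(d_1)$ and with $F_2$ $2$-transitive. If $d_1\notin\DD(F_2)$, then $\Gamma$ is irreducible.
\end{thm}

\begin{thm}\label{thm:exist}
For every $d_2\ge6$ and every $d_1\in\mathcal E(d_2)$, there is a reducible BMW-group of degree $(d_1,d_2)$ with $F_i\ge\Alt(d_i)$ for $i=1,2$.
\end{thm}

Some lower bound on $d_1$ is necessary in Theorem~\ref{thm:main}. The group $\mathrm{PGL}_2(59)$ acts on the complete graph $\mathbf K_{60}$ with a regular subgroup $\Alt(5)$, and it is a quotient of $\Alt(5)*_{\Alt(4)}\Sym(4)$. By Proposition~\ref{prop:cover} below, this gives a reducible group of degree $(59,5)$ with $F_1=\AGL_1(59)$. We have not computed $c$, and we do not classify the examples with $d_1<c$. In particular, we do not decide which of the finitely many remaining pairs in Caprace's list occur.

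As in \cite{Cap}, the problem is translated into one about a factorization $G=AB$ of a finite group, with $A\cap B=1$. We analyse the chief factors of $G$, in the spirit of Praeger's normal quotients \cite{Pra}. The proofs depend on the Classification of the Finite Simple Groups. Theorem~\ref{thm:main} also uses the classification of the factorizations of almost simple groups, completed in the preprint \cite{GLWX}. Our examples are $2$-arc transitive Cayley graphs whose vertex stabilizer is a regular permutation group. Related constructions of unbounded degree, with a transitive but non-regular stabilizer, appear in \cite{LP,PXY}.

We do not use the reduction to a minimal example in \cite[Lemma~3.8]{Cap}. That step divides by a normal subgroup $N$ acting freely on two graphs. However, the quotient acts on the product of the quotient graphs with stabilizers of order $|N|$, rather than freely. Keeping track of such subgroups leads to case (c), where one graph is complete bipartite minus a perfect matching. This graph is absent from \cite[Theorem~3.1]{Cap}, although the set $\mathcal E(d)$ is unaffected.

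\section{Preliminaries}

A number is \textbf{large} if it exceeds a suitable absolute constant. We write $Y^\infty$ for the last term of the derived series of a finite group $Y$, and $|Y|_r$ for the $r$-part of its order. Permutations act on the left.

\subsection{Vertex stabilizers}

Let a finite group $G$ act faithfully and vertex-transitively on a connected graph of degree $d\ge3$, with $2$-transitive local action $F$. Let $Y$ be the stabilizer of a vertex, $C$ that of an oriented edge at this vertex, and $g$ an element reversing the edge. Then $G=\langle Y,g\rangle$, $C^g=C$ and $g^2\in C$. Moreover no non-trivial subgroup of $C$ is normalized by both $Y$ and $g$.

We call $Y$ a \textbf{stabilizer of degree $d$} in $G$. If $M\lhd G$ and $M\cap Y=1$, these properties persist in $G/M$. We then identify $Y$ with its image and call it a stabilizer in $G/M$.

Let $Y^{[1]}$ be the kernel of $Y\to F$, and put $Y^{[e]}=Y^{[1]}\cap (Y^{[1]})^g$. The group $Y^{[1]}/Y^{[e]}$ is isomorphic to a normal subgroup of a point stabilizer of $F$.

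\begin{thm}[Trofimov, Weiss {\cite{Tro,TW,Wei}}]\label{thm:TW}
We have $Y^{[e]}=1$ unless $F$ has a normal subgroup $\PSL_m(q)$ acting on a projective space. In that case $Y^{[e]}$ is a $p$-group, where $p\mid q$. The order of $Y$ is bounded in terms of $d$, and $\log|Y|=O(\log^2d)$ if $F\not\ge\Alt(d)$. All this remains true for infinite $G$ if $Y$ is finite.
\end{thm}

When $Y^{[e]}=1$, the last estimate follows from $|Y|\le|F|^2$ and the list of $2$-transitive groups. Otherwise it is read from the descriptions of $Y$ in \cite{Tro,Wei}; that case is needed only in Section~\ref{sec:random}.

\begin{lem}\label{lem:star}
Let $d\ge5$. There is a normal subgroup $Y^*$ of $Y$ mapping onto $\soc(F)$, isomorphically if $F$ is affine, with the following property. Let $Y^*\le Y_1\le Y$, with $|Y:Y_1|\le\sqrt d$ if $F$ is affine. Then the image of $Y_1$ in $F$ is primitive, and every $R\lhd Y_1$ with $R\not\le Y^{[1]}$ contains $Y^*$.
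\end{lem}
\begin{proof}
Suppose that $S=\soc(F)$ is non-abelian, hence simple and primitive. Take $Y^*$ minimal among the normal subgroups of $Y$ with image $S$. The group $R\cap Y^*\ge[R,Y^*]$ maps onto $S$, as do its $Y$-conjugates. Their intersection contains their iterated commutator, so it also maps onto $S$. Hence it equals $Y^*$.

Suppose that $F$ is affine of characteristic $p$, and put $D=Y^{[1]}$. Then $D^g$ commutes with $D$ and embeds in $F$. So the image of $\mathrm C_Y(D)$ in $F$ is non-trivial, and contains $S$. The preimage of $S$ in $\mathrm C_Y(D)$ is a central extension of $S$ by $\mathrm Z(D)$. Since $D$ is isomorphic to a normal subgroup of an irreducible linear group, $\mathrm Z(D)$ is a $p'$-group. The preimage is therefore $V\times\mathrm Z(D)$ with $V\cong S$. Put $Y^*=V$.

The orbits of $Y_1$ on the non-zero vectors of $V$, and of its dual, have length at least $(d-1)/\sqrt d$. A proper non-zero invariant subspace $U$ would thus satisfy $|U|>\sqrt d$ and $|V/U|>\sqrt d$. Hence $Y_1$ is irreducible on $V$.

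If $R\not\ge V$, then $R\cap V=1$. So $R$ lies in $\mathrm C_Y(V)=V\times D$, projects onto $V$, and embeds in $D$. Thus $|D|\ge d$, and $D^g\cap Y_1$ contains some $x\ne1$. But then $1\ne[R,x]\le R\cap V$, a contradiction.
\end{proof}

The first part of the next lemma is standard; compare \cite[Lemma~1.4.2]{BM1}.

\begin{lem}\label{lem:normal}
Let $N\lhd G$ with $N\cap Y\ne1$.
\begin{enumerate}[(i)]
\item We have $Y=(N\cap Y)C$ and $|G:NY|\le2$.
\item If $d\ge5$, then $N$ contains $\langle Y^*,Y^{*g}\rangle$, which is normal in $G$.
\item If $F\ge\Alt(d)$ and $d\ge6$, then $Y^*\cong\Alt(d)$ and $Y^{[1]}$ is trivial, $\Alt(d-1)$ or $\Sym(d-1)$. In the last two cases $Y^\infty=Y^*\times\Alt(d-1)$, and $g$ conjugates the second factor into the first.
\end{enumerate}
\end{lem}
\begin{proof}
If $N\cap Y\le C$, then $N\cap Y=N\cap C$ is normalized by $Y$ and $g$, which is impossible. So $N\cap Y$ has transitive image in $F$, and $NY=NC$ is normalized by $g$. This gives (i). Assertion (ii) follows from Lemma~\ref{lem:star} and $Y=Y^*C$. In (iii) we have $Y^{[e]}=1$, which gives the list for $Y^{[1]}$. If $Y^{[1]}\ne1$, its centralizer in $Y$ contains $(Y^{[1]})^g$ and embeds in $F$ as a normal subgroup. The rest follows.
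\end{proof}

\subsection{Passing between lattices and finite groups}

\begin{prop}[{\cite[Proposition~2.2 and Lemma~3.3]{Cap}}]\label{prop:cover}
Let $F_1,F_2$ be $2$-transitive. A reducible BMW-group with these local actions exists if and only if some finite group $G$ acts faithfully on connected graphs $X_1,X_2$, with local actions $F_1,F_2$, and regularly on $VX_1\times VX_2$.
\end{prop}

The two vertex stabilizers $A,B$ then satisfy $G=AB$ and $A\cap B=1$. We say that $d_1$ is \textbf{realized over $F$} if there is a reducible BMW-group with $F_1\ge\Alt(d_1)$ of degree $d_1$ and $F_2\cong F$.

\begin{lem}\label{lem:realize}
Let $L\le\Lambda$ be an $F$-pair, and let $L\le\Lambda_1\le\Lambda$ with $|\Lambda:\Lambda_1|\le2$. Suppose that $\Lambda_1$ induces at least $\Alt(n)$ on the $n\ge7$ points of $\Lambda_1/L$. If $\Lambda_1\ne\Lambda$ and $L$ is self-normalizing in $\Lambda$, then $n$ is realized over $F$. Otherwise $n-1$ is realized over $F$.
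\end{lem}
\begin{proof}
Let $G$ be the group induced by $\Lambda$ on $\Lambda/L$. A vertex stabilizer $H$ of $\Lambda$ is regular on this set. The kernel of $\Lambda\to G$ fixes no vertex, and it inverts no edge since $G\ne H$. Let $X_2$ be the quotient of the tree by this kernel.

If $\Lambda_1=\Lambda$, let $X_1=\mathbf K_n$. Otherwise $\Lambda_1$ has two orbits on $\Lambda/L$, and its actions on them are equivalent exactly when $L$ is not self-normalizing. If they are inequivalent, then $G\ge\Alt(n)^2$ and we take $X_1=\mathbf K_{n,n}$. If they are equivalent, we delete the invariant perfect matching from $\mathbf K_{n,n}$. Now apply Proposition~\ref{prop:cover}.
\end{proof}

\subsection{Finite simple groups}

The following facts are read from the list of $2$-transitive groups \cite[\S7.7]{DM}, together with the orders, minimal permutation degrees and minimal representation degrees of the simple groups \cite[Chapter~5]{KL}.

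\begin{lem}\label{lem:facts}
A non-abelian simple group $T$ has $|\Out(T)|\le\log_2|T|$. If $|T|\ge11!/2$, its proper subgroups have index greater than $2|\Out(T)|$.

Let $F$ be $2$-transitive of degree $d$ with non-abelian socle $S$. Assume that $d$ is large, or that $S=\Alt(d)$ with $d\ge11$. Let $p$ be the defining characteristic of $S$, with $p=2$ if $S=\Alt(d)$. Then:
\begin{enumerate}[(i)]
\item $|\Out(S)|^2<d$, and $|F|_r^2<|S|$ for every prime $r$;
\item no non-trivial automorphism of $S$ centralizes a point stabilizer of $S$;
\item if $S$ acts non-trivially on an elementary abelian $r$-group of order dividing $|F|$, then $r=p$.
\end{enumerate}
\end{lem}

\begin{thm}[Liebeck--Praeger--Saxl]\label{thm:LPS}
Let $G$ be almost simple with socle $T$.
\begin{enumerate}[(i)]
\item {\upshape(\cite[Corollary~5]{LPS2}; see \cite[Corollary~2.15]{Cap})} Let $Y\le G$ not contain $T$. Suppose that $Y$ has a composition factor $\Alt(d)$ with $d\ge11$, and that every prime dividing $|T|$ divides $|Y|$. Then $T=\Alt(n)$ and $\Alt(j)\lhd Y\le\Sym(j)\times\Sym(n-j)$, where $(j,n]$ contains no prime.
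\item {\upshape(\cite[Theorem~D]{LPS1})} Let $T=\Alt(n)$ with $n\ge11$, and let $G$ be the product of two subgroups not containing $T$. Then one is transitive, and the other lies between $\Alt(j)$ and $\Sym(j)\times\Sym(n-j)$ with $1\le n-j\le5$.
\item {\upshape(\cite[Theorem~1.1]{LPS3})} Let $G\not\ge\Alt(n)$ be primitive of degree $n$, with a regular subgroup $H$. If $G$ is $2$-transitive and $n$ is large, then $T=\PSL_m(q)$ acts on a projective space and $H\le\GamL_1(q^m)/\FF_q^*$. If $H^\infty$ is $\Alt(d)$ or $\Alt(d)\times\Alt(d-1)$ with $d\ge6$, then $T=\Alt(m)$ with $m\ge d+2$, and $H^\infty$ is the alternating group on $d$ of the $m$ letters.
\end{enumerate}
\end{thm}

The next statement is extracted from \cite[Theorem~1.3 and Corollary~1.5]{GLWX} and \cite{LX1,LX2} for classical groups, and from \cite{HLS} for exceptional groups.

\begin{thm}\label{thm:fact}
Let $G=YZ$ be almost simple, with socle $T$ of Lie type and of large order, where neither factor contains $T$. We allow the factors to be interchanged, and we apply automorphisms of $T$ and isomorphisms between classical groups, including $\Sp_{2m}(q)\cong\Omega_{2m+1}(q)$ for even $q$. Then one of the following holds:
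\begin{enumerate}[(i)]
\item $T=\PSL_n(q)$ or $\mathrm{PSp}_n(q)$, and $Z$ fixes a projective point;
\item $Z$ has a normal subgroup $Z_0$ as in Table~\ref{tab}, naturally embedded and taken modulo scalars.
\end{enumerate}
\end{thm}

\begin{table}[h]
\[
\begin{array}{cll}
&T&Z_0\\ \hline
(1)&\PSL_n(q),\ n\ge4&\SL_{n-1}(q)\\
(2)&\Sp_n(q),\ q\in\{2,4\}&\Sp_{n-2}(q)\\
(3)&\mathrm{PSU}_n(q),\ n\ge4&\SU_{n-1}(q)\\
(4)&\mathrm P\Omega^\epsilon_n(q),\ n\ge5&\Omega^{\epsilon'}_{n-1}(q)\\
(5)&G_2(q)&\SL_3(q)\\
(6)&\mathrm P\Omega^\pm_n(q),\ n\ge8&\SU_{n/2}(q),\text{ or }\Omega^\pm_{n-2}(q)\text{ other than }\Omega_6^+(q)\\
(7)&\Omega_7(q)&G_2(q)\\
(8)&F_4(q)&{}^3D_4(q)
\end{array}
\]
\caption{The subgroups $Z_0$ in Theorem~\ref{thm:fact}}\label{tab}
\end{table}

We also use Hering's theorem \cite[Lemma~3.1]{LPS3}. For large $q^n$, a subgroup $Y\le\GamL_n(q)$ that is transitive on projective points either lies in $\GamL_1(q^n)$, or has $Y^\infty=\SL_a(Q)$, $\Sp_a(Q)$ or $G_2(Q)$ (with $a=6$). Here $Q^a=q^n$ and the action is the natural one.

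\subsection{Stabilizers in groups of Lie type}

\begin{lem}\label{lem:singer}
A stabilizer $Y$ of large degree $d$ has no subgroup $Y_1$ of index at most $2$ that is isomorphic to a point-transitive subgroup of $\GamL_1(q^n)/\FF_q^*$ with $n\ge2$.
\end{lem}
\begin{proof}
Otherwise $F$ is solvable, and $Y_1$ has a cyclic normal subgroup of index at most $e=\log_2q^n$. The image of $Y_1$ in $F$ is primitive, so the image of the cyclic group has order at most $d$. Hence $d-1\le2e$ and $|Y|\ge q^{n/2}\ge2^{(d-1)/4}$. This contradicts Theorem~\ref{thm:TW}.
\end{proof}

\begin{prop}\label{prop:Lie}
An almost simple group with socle $T$ of Lie type is not the product of two stabilizers $Y,Z$ of large degrees, neither containing $T$.
\end{prop}
\begin{proof}
Suppose otherwise. We have $|Z|\ge|T:T\cap Y|>|\Out(T)|$, so $T\cap Z\ne1$. If $C,g$ are attached to $Z$, then $T=\langle T\cap Z,T\cap Z^g\rangle$ by Lemma~\ref{lem:normal}. The same holds for $Y$. In each case we shall find a proper subgroup of $T$ containing both generating subgroups.

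\smallskip\noindent\textbf{Case (ii) of Theorem~\ref{thm:fact}.}
The group $Z_0$ is perfect and its solvable radical is central. If $Z_0\le Z^{[1]}$, then $[Z_0,Z_0^g]\le Z_0\cap Z^{[e]}$ is central in $Z_0$. So $Z_0^g$ centralizes $Z_0$ by the three subgroups lemma. But $\mathrm C_T(Z_0)$ is too small for this in every row.

Hence $Z_0$ maps onto the socle of the local action, which is non-abelian. Put $P=Z_0\cap C$. The list of $2$-transitive groups excludes rows (6)--(8). It also excludes $Z_0=\Omega_4^+(q)$, since $C$ would be solvable and yet contain a factor $\SL_2(q)$.

In rows (1)--(4), the group $T\cap Z$ fixes the geometric object $\omega$ defining $Z_0$. Thus $P$ fixes both $\omega$ and $\omega^g$.

In row (1), $\omega$ is a non-incident point--hyperplane pair. The group $P$ is the stabilizer in $\SL_{n-1}(q)$ of a hyperplane or of a point. Accordingly it fixes only one point, or only one hyperplane, of the whole space. This is common to $\omega$ and $\omega^g$, so it is fixed by $T$, which is absurd.

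In rows (2)--(4) we show that $\omega=\omega^g$. Only the following subgroups have a suitable $2$-transitive action.
\begin{itemize}
\item $\Sp_{n-2}(2)<\Sp_n(2)$. Here $P=\mathrm O^\pm_{n-2}(2)$ fixes a unique $2$-space.
\item $\Sp_{n-2}(2)<\Omega_n^\pm(2)$, with the same $P$. A second non-singular vector fixed by $P$ would span a non-degenerate $2$-space with $\omega$. This would force $P\le\Omega^\pm_{n-2}(2)$, which is false.
\item $Z_0=\SU_3(q)$, $\Omega_4^-(q)$ or $\Omega_6^+(q)$, with $q$ large and $P$ parabolic. Then $P$ fixes no non-zero vector and no non-singular point in the natural module of $Z_0$. So it fixes just one non-singular point in that of $T$. In the orthogonal case with $q$ even, it likewise fixes just one quadratic form polarizing to the symplectic form.
\end{itemize}
In the last item, $g$ cannot induce an exceptional automorphism of $\Sp_4(2^f)$. Indeed, $P$ would then lie in a field extension subgroup $\Sp_2(q^2).2$, whereas it contains an element of order $q+1$ with eigenvalue $1$.

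In row (5), $T\cap Z=Z_0$, because the other elements of $\mathrm N_T(Z_0)$ interchange the points and lines of the projective plane. So $P\le Z_0\cap Z_0^g$. Now $P$ contains a split maximal torus of $T$ and one of its root subgroups. Each of $Z_0,Z_0^g$ is generated by the root subgroups of one length for this torus. Hence $Z_0=Z_0^g$, a contradiction.

\smallskip\noindent\textbf{Case (i) of Theorem~\ref{thm:fact}.}
Now let $C,g$ be attached to $Y$, and put $P=Y^\infty\cap C$. A subgroup of index at most $2$ in $Y$ is transitive on points. By Hering's theorem and Lemma~\ref{lem:singer}, the group $Y^\infty$ is quasisimple. By Theorem~\ref{thm:TW} it maps onto the socle of the local action. So it is $\Sp_n(2)<\SL_n(2)$, or the image of $\SL_a(Q)$ with $Q=q^b$ and $b\ge2$.

In the first case $P=\mathrm O_n^\pm(2)$ preserves a unique symplectic form, and we conclude as before. In the second case we may assume $T\ne\Sp_4(2^f)$, since there $Y^\infty$ falls under row (4).

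Work in the linear group. The subgroup $P$ normalizes the field $\omega\cong\FF_Q$ of endomorphisms commuting with $Y^\infty$, and also the field $\omega^g$. So the subgroup $P_0$ generated by the commutators and $b$-th powers in $P$ centralizes both fields. It contains the unipotent radical of $P$. It also contains $\SL_{a-1}(Q)$ if $a\ge3$, and all $\mathrm{diag}(\lambda^b,\lambda^{-b})$ if $a=2$, in which case $Q$ is large. An $\FF_q$-endomorphism commuting with these elements preserves the decomposition $\FF_Q\oplus\FF_Q^{a-1}$ and is an $\FF_Q$-scalar on the second summand. Commuting with the unipotent radical, it is an $\FF_Q$-scalar everywhere. Hence $\omega=\omega^g$ is normalized by $T$, a contradiction.
\end{proof}

\section{Finite groups that are products of two stabilizers}

This section proves the irreducibility statements, by way of the following result.

\begin{thm}\label{thm:finite}
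Let $G=AB$ be a finite group, where $A,B$ are stabilizers of degrees $d_1\ge d_2$ with local actions $F_1,F_2$, and $A\cap B=1$. Assume that $d_2$ is large, or that $d_1\ge11$ and $F_1\ge\Alt(d_1)$. Let $K$ be the normal closure of $A^*$. Then $F_1\ge\Alt(d_1)$, and one of the following holds:
\begin{enumerate}[(i)]
\item $K\cong\Alt(d_1+1)$ and $K\cap A\cong\Alt(d_1)$;
\item $K\cong\Alt(d_1)^2$, $|K:K\cap A|=d_1$ and $|G:KA|=2$.
\end{enumerate}
\end{thm}

\subsection{Standing assumptions}

Either conclusion gives $d_2(d_2-1)\le|B|\le2d_1+2$, and so $d_2<d_1$. We are therefore free to interchange the indices during the proof. We claim that one of the following may then be assumed:
\begin{description}
\item[(L)] $d_1,d_2$ are large and $|A|\ge|B|$.
\item[(A)] $F_1\ge\Alt(d_1)$, $d_1\ge11$, and every prime dividing $|B|$ divides $|A|$. Moreover, either $|A|\ge|B|$, or $d_1\ge d_2$ and $d_1!/2$ does not divide $|B|$.
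\end{description}
Indeed, suppose that the second hypothesis of the theorem holds. The primes dividing $|B|$ are those dividing $|F_2|$. If $d_1!/2$ divides $|B|$, then $d_2\ge11$ and $|F_2|$ is divisible by a prime in $(d_2/2,d_2-3]$. So $F_2\ge\Alt(d_2)$ by Jordan's theorem. The situation is then symmetric, and we arrange that $|A|\ge|B|$.

From now on $d=d_1$ and $S=\soc(F_1)$, and $C,g$ are attached to $A$. Thus $K=\langle A^*,A^{*g}\rangle$ is the least normal subgroup of $G$ meeting $A$ non-trivially, and
\begin{equation}\label{eq:B}
|B|=|G:KA|\,|K:K\cap A|,\qquad |G:KA|\le2.
\end{equation}
Let $R$ be the solvable radical of $K$. If $F_1$ is affine, then (L) holds and $\log|G|=O(\log^2d)$.

\begin{lem}\label{lem:free}
If $M\lhd G$ and $M\not\ge K$, then $M\cap A=M\cap B=1$ and $|M|$ divides $|A|$.
\end{lem}
\begin{proof}
We know that $A$ embeds in $G/M$. Suppose that $M\cap B\ne1$. By Lemma~\ref{lem:normal}(i), a subgroup of index at most $2$ in $G/M$ is a quotient of the oriented edge stabilizer in $B$. Hence $|A|\le2|B|/d_2<|B|$, and every non-abelian simple section of $A$ is a section of $\Sym(d_2-1)$. Together these contradict both (L) and (A). So $M\cap B=1$, and $|M|$ divides $|G:B|=|A|$.
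\end{proof}

\subsection{The non-abelian chief factors}

\begin{lem}\label{lem:diag}
Suppose that $A^*$ is non-abelian simple and that $g$ normalizes $A^*\cap C$. Then $A^*$ and $A^{*g}$ have at most one common normal complement in $K$. The same holds in every quotient of $G$ in which $A$ embeds.
\end{lem}
\begin{proof}
Such a complement is the kernel of a retraction $K\to A^{*g}$. The retraction restricts to an isomorphism $A^*\to A^{*g}$ fixing $A^*\cap C$ pointwise. By Lemma~\ref{lem:facts}(ii) there is at most one such isomorphism, and it determines the retraction.
\end{proof}

Let $N=T_1\times\dots\times T_k\cong T^k$ be a non-abelian chief factor of $G$ inside $K$. We regard $N$ as the socle of $\bar G=G/\mathrm C_G(N)$. By Lemma~\ref{lem:free}, both $A$ and $B$ are stabilizers in $\bar G$.

\begin{lem}\label{lem:chief}
The image of $K$ in $\bar G$ is $N$, and $k\le2$. If $k=2$, then $N=A^*\times A^{*g}\cong S^2$, $|N:N\cap A|=d$ and $|\bar G:NA|=2$.
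\end{lem}
\begin{proof}
If $N\cap A=1$, then $|N|$ divides $|A|$ by Lemma~\ref{lem:free}, and $A$ embeds in $\Out(T)\wr\Sym(k)$. Choose a prime $r$ with $|T|_r>|\Out(T)|_r$. Then $r^k$ divides $k!$, which is false. Hence $N\cap A\ne1$, and $K$ maps onto $N$.

Let $A_i$ consist of the elements of $A$ that normalize $T_i$ and induce an inner automorphism on it. Let $\pi_i\colon A_i\to T_i$ be the resulting map. We have $A^*\le N\cap A\le A_i$ and
\[
|A:A_i|\le k|\Out(T)|\le\log_2|G|,
\]
so Lemma~\ref{lem:star} applies to $A_i$.

Suppose that $\ker\pi_i\not\le A^{[1]}$ for some $i$. Then $A^*$ centralizes $T_i$ and all its $A$-conjugates. So $A$ is intransitive on the simple factors, and $|\bar G:NA|=2$. Its two orbits give a decomposition $N=N_1\times N_1^g$ with $A^*\le N_1$. As $N=\langle A^*,A^{*g}\rangle$, we get $A^*=N_1$. Thus $A^*$ is minimal normal in $A$, so it is isomorphic to $S$ and $k=2$. Finally $A^{*g}\cap A$ centralizes $A^*$, so it lies in $C$. This gives $|N:N\cap A|=d$.

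Otherwise $\ker\pi_i=\mathrm C_C(T_i)$ for all $i$. These subgroups of $C$ are permuted by $A$ and by $g$, so they are trivial. In particular $|T|\ge|A^*|\ge11!/2$.

Assume $k\ge2$. Then $|T|$ divides $|N:N\cap A|$, which divides $|B|$. So $|A|\ge|B|$ under (A) as well as under (L), and
\[
|T|^k\le|A|^2\le\big(k\,|\Out(T)|\,|A_i|\big)^2,\qquad |A_i|\le|T|.
\]
By Lemma~\ref{lem:facts}, this forces $k=2$ and then $\pi_i(A_i)=T_i$. Hence $A^*=N\cap A=A_i$ is a diagonal subgroup of $N$, and $g$ normalizes $A^*\cap C=N\cap C$. Both $T_1$ and $T_2$ complement $A^*$ and $A^{*g}$, contradicting Lemma~\ref{lem:diag}.
\end{proof}

\begin{lem}\label{lem:one}
The group $K/R$ is trivial or a chief factor of $G$.
\end{lem}
\begin{proof}
Take a chief series of $G$ through $K$, and let $N^{(1)},\dots,N^{(s)}$ be its non-abelian factors inside $K$. By Lemma~\ref{lem:chief}, conjugation maps $K$ onto each $N^{(j)}$. The joint kernel is solvable, so $K/R\cong\prod_jN^{(j)}$.

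Suppose that $s\ge2$, and let $N=N^{(j)}$. By Lemma~\ref{lem:free}, $|N|$ divides $|A|$. So in the corresponding group $\bar G$ we have $|N:N\cap A|\le|A:N\cap A|\le|\Out(T)|^k$. By Lemma~\ref{lem:facts} this excludes $k=2$, and for $k=1$ it gives $N\le A$. Thus $A^*=N$ in $\bar G$, and $g$ normalizes $A^*\cap C$. The kernels of $K\to N^{(1)}$ and $K\to N^{(2)}$ now contradict Lemma~\ref{lem:diag}.
\end{proof}

\subsection{Excluding the case $K=RA^*$}

\begin{lem}\label{lem:degenerate}
We have $K\ne RA^*$. In particular $K$ is not solvable.
\end{lem}
\begin{proof}
Suppose that $K=RA^*$. Let $p$ be the characteristic of $F_1$ if that group is affine, and as in Lemma~\ref{lem:facts} otherwise. We claim that $K$ centralizes every chief factor $W$ of $G$ inside $R$ of order prime to $p$. If not, $A$ acts faithfully on $W$.

If $F_1$ is affine, then $A$ is transitive on the non-trivial characters of $A^*$. So $\dim W\ge d-1$, contradicting $\log|G|=O(\log^2d)$. If $F_1$ is not affine, Lemmas~\ref{lem:chief} and~\ref{lem:one} show that $A$ is almost simple with socle $A^*\cong K/R$. Then $|W|$ divides $|A|=|F_1|$, contradicting Lemma~\ref{lem:facts}(iii). This proves the claim.

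In both cases $K$ is generated by $p$-elements. The Fitting subgroup of $R/O_p(R)$ is a $p'$-group, so by the claim and coprime action it is centralized by $K$. Being self-centralizing, it equals $R/O_p(R)$. Thus $K/O_p(R)$ is the direct product of this $p'$-group and the image of $A^*$, whence $R=O_p(R)$.

By \eqref{eq:B}, $|B|$ is $p^a$ or $2p^a$. Since $d_2(d_2-1)$ divides $|B|$, this forces $d_2=p=3$. That is impossible under (L), and under (A) we have $p=2$.
\end{proof}

From now on $N=K/R\cong T^k$ and $\bar G=G/\mathrm C_G(N)$.

\subsection{Assuming that $N$ is not simple}

\begin{lem}\label{lem:k2}
If $k=2$, then $F_1\ge\Alt(d)$ and Theorem~\ref{thm:finite}(ii) holds.
\end{lem}
\begin{proof}
Suppose that $R\ne1$, and let $W=R/R_0$ be a chief factor of $K$. It is an irreducible $\FF_r$-module for $S\times S$. If $A^*$ acts trivially on it, then $W\times A^*$ is normal in $K/R_0$, and so is its derived group $A^*$. Then $K/R_0=A^*A^{*g}$ has order $|S|^2$, which is absurd. The same applies to $A^{*g}$.

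Hence, over its field of endomorphisms $\mathbf E$, the module $W$ is a tensor product of two non-trivial $S$-modules. If $m$ is the smaller dimension, then $|W|\ge|\mathbf E|^{m^2}>|S|$. On the other hand, $A^{[e]}$ centralizes $N=A^*\times A^{*g}$ in $\bar G$, so it is trivial and $|A|$ divides $|F_1|^2$. Since $|W|$ divides $|A|$, this contradicts Lemma~\ref{lem:facts}(i).

So $K\cong S^2$, $|G:KA|=2$ and $|B|=2d$. The group $KA$ acts on the $d$ cosets of $A$ as a $2$-transitive group with socle $S$, and $B\cap KA$ is a regular subgroup. By Theorem~\ref{thm:LPS}(iii) and Lemma~\ref{lem:singer}, we have $S=\Alt(d)$ under (L). Under (A) this holds by assumption.
\end{proof}

\subsection{Assuming that $N$ is simple}

\begin{lem}\label{lem:k1}
If $k=1$, then $F_1\ge\Alt(d)$ and Theorem~\ref{thm:finite}(i) holds.
\end{lem}
\begin{proof}
We first work in $\bar G$. If $T\le A$, then $A^*=T$, which Lemma~\ref{lem:degenerate} excludes. We claim that $T=\Alt(n)$ and $\Alt(j)\lhd A\le\Sym(j)\times\Sym(n-j)$ with $n<2j-1$. Under (A), this follows from Theorem~\ref{thm:LPS}(i) and Bertrand's postulate.

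Under (L), we also have $T\not\le B$, since otherwise $|A|\ge|T|$ and $|T:T\cap A|\le|\Out(T)|$. So $T$ is alternating by Proposition~\ref{prop:Lie}. For large $n$, a transitive group of degree $n$ and order at least $(n-5)!/2$ contains $\Alt(n)$. Since $|A|\ge|B|$, the claim follows from Theorem~\ref{thm:LPS}(ii). Moreover $|A:\Alt(j)|\le240$, so $F_1\ge\Alt(d)$ here too.

If $A^\infty=\Alt(d)\times\Alt(d-1)$, then $j\le d$ and $n\ge2d-1$, a contradiction. So $A\cong F_1$ and $j=d$. The groups $A^*$ and $A^{*g}$ are alternating groups on $d$ letters. They share $C^\infty\cong\Alt(d-1)$ and generate $T$. Hence $n=d+1$.

Suppose that $R\ne1$, and let $W=R/R_0$ be a chief factor of $K$, of order $r^e$. Then $r^e$ divides $d!$. So $e\le d-1$, with equality only if $r=2$ and $d$ is a power of $2$. A non-trivial irreducible module for $\Alt(d+1)$ has dimension at least $d-1$, and at least $d$ unless $r$ divides $d+1$ \cite[Proposition~5.3.5]{KL}. Thus $W$ is central, and the perfect group $K/R_0$ is the double cover of $\Alt(d+1)$. That cover does not split over $\Alt(d)$, yet $A^*$ provides a splitting. Hence $R=1$.
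\end{proof}

\subsection{Proofs of the irreducibility statements}

Lemmas~\ref{lem:k2} and~\ref{lem:k1} complete the proof of Theorem~\ref{thm:finite}.

\begin{proof}[Proof of Theorem~\ref{thm:alt} and of necessity in Theorem~\ref{thm:main}]
Let $\Gamma$ be reducible, and take $G=AB$ from Proposition~\ref{prop:cover}. We have $d_1<|VX_1|=|B|$. So if $d_1$ is large, then $d_2$ is large by Theorem~\ref{thm:TW}. Thus Theorem~\ref{thm:finite} applies, and $F_1\ge\Alt(d_1)$.

Let $L\le\Lambda_0\le\Lambda$ be the groups of lifts of $A\le KA\le G$ to the universal cover of $X_2$. Then $L\le\Lambda$ is an $F_2$-pair with $h=|B|$. In case (ii) of Theorem~\ref{thm:finite} we get $d_1=h/2$, as in (b). In case (i) with $G=KA$ we get $d_1=h-1$, as in (a).

In the remaining case $d_1=h/2-1$. By the Frattini argument, $A_1=\mathrm N_G(K\cap A)$ satisfies $G=KA_1$. So $A_1$ has index $d_1+1$ in $G$ and contains $A$ with index $2$. Therefore $A_1\cap B$ is generated by an involution outside $KA$ that normalizes $A$, and (c) holds.
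\end{proof}

\section{Reducible lattices}

\subsection{Invariant subgroups}

Let $d\ge6$. We use two groups $H$, each acting on $\{1,\dots,d\}$, with $C$ the stabilizer of $d$ and $\theta\in\Aut(C)$:
\begin{description}
\item[Type I] $H=\Sym(d)$, and $\theta$ is the identity.
\item[Type II] $H=\Sym(d)\times\Sym(d-1)$, acting through the first factor, and $\theta$ swaps the factors of $C=\Sym(d-1)^2$.
\end{description}
Put $\Lambda=H*_C(C\rtimes\langle t\rangle)$, where $t$ is an involution inducing $\theta$. This group acts faithfully on the $d$-regular tree, with vertex stabilizer $H$.

Let $H$ act on itself by left multiplication. Any involutory permutation $t$ of the set $H$ with $t(cx)=\theta(c)t(x)$ for $c\in C$ extends this action to $\Lambda$. The stabilizer $L$ of $1$ is then regular on the vertices of the tree.

Call a subgroup $J\le H$ \textbf{invariant} if it is a block for $\Lambda$. The overgroups of $L$ in $\Lambda$ are exactly the groups $LJ$ with $J$ invariant. The element $t(x)^{-1}t(xk)$ depends only on $k$ and on the point $i$ with $xk(i)=d$; we denote it by $s_i(k)$. Thus $J$ is invariant if and only if $s_i(J)\subseteq J$ for all $i$. Note that $s_i(k)\ne1$ if $k\ne1$.

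\subsection{Explicit constructions}

In type I, choose an involution $\sigma\in\Sym(d)$ and elements $a_i\in H$ with $a_i(i)=\sigma(i)$ and $a_{\sigma(i)}=a_i^{-1}$. Put $t(x)=xa_i^{-1}$ when $x(i)=d$. Then
\[
s_i(k)=a_{k(i)}\,k\,a_i^{-1}.
\]
Let $J$ be invariant. Then $\sigma$ permutes the $J$-orbits, and the point stabilizers satisfy $a_iJ_ia_i^{-1}=J_{\sigma(i)}$. If the orbit of $i$ contains a point $j$ with $a_j=1$, then $a_i\in J$. In the next two lemmas, the $a_i$ that are not determined by the statement are trivial.

\begin{lem}\label{lem:I}
Let $\sigma=(1\,2)$ and $a_1=\alpha=(1\,2\cdots m)$ with $m\in\{d-1,d\}$. Let $a_3=\beta$ be an involution fixing $3$ and moving $1$. Then every invariant subgroup $J\ne1$ contains $\alpha$ and $\beta$.
\end{lem}
\begin{proof}
Let $O$ be the $J$-orbit of $1$. If $O\not\subseteq\{1,2,3\}$, then $\alpha\in J$, and hence $\beta\in J$. Otherwise $O$ is $\{1\}$, $\{1,2\}$ or $\{1,2,3\}$. In each case $J_1=J_2$; in the last one this is because $J_1$ preserves $O\cap\alpha^{-1}O=\{1,2\}$. So $J_1$ is normalized by $\alpha$, and is trivial. Thus $J=\langle k\rangle$ is regular on $O$, with $k(1)=2$.

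If $|O|=2$, then $k=s_1(k)=\alpha^{-1}k\alpha^{-1}$, so $k(3)=m$. Hence $\beta\in J$ and $\beta=k$, although $\beta$ fixes $3$. If $|O|=3$, then $s_2(k)=\beta k\alpha$ sends $1$ to $3$, so it equals $k^{-1}$. Then $\beta=k^{-1}\alpha^{-1}k^{-1}$ fixes $1$. Both cases are contradictory.
\end{proof}

With $m=d$ and $\beta=(1\,2)$, we have $\langle\alpha,\beta\rangle=\Sym(d)$. With $m$ odd and $\beta=(1\,2)(d-1\ d)$, we have $\langle\alpha,\beta\rangle=\Alt(d)$. To check the latter, use the $3$-cycle $(\beta\alpha^3\beta\alpha^{-3})^2$ if $d\ge7$. If $d=6$, the group is $2$-transitive and has an element of order $4$.

\begin{lem}\label{lem:I'}
Let $d\ge8$ and $\sigma=(1\,2)(d-1\ d)$. Let $a_1=\alpha=(1\,2\cdots m)$ with $m\in\{d-3,d-2\}$ odd, and $a_{d-1}=\gamma=(1\ \,d-1\ \,d)(3\,4)(5\ \,d-2)$. Then the group $U=\langle(d-1\ d)\rangle$ is invariant, and every invariant $J\not\le U$ contains $\Alt(d)$.
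\end{lem}
\begin{proof}
The generator of $U$ centralizes $\alpha$ and inverts $\gamma$, so $U$ is invariant. Put $\Sigma=\{1,2,d-1,d\}$ and let $O$ be the $J$-orbit of $1$. If $O\not\subseteq\Sigma$, then $\alpha\in J$. Since $s_{d-1}(\alpha)$ sends $d-1$ to $2$, we get $\gamma\in J$. So $J\ge\langle\alpha,\gamma\rangle=\Alt(d)$.

Suppose that $O\subseteq\Sigma$. Then $J$ preserves $\Sigma$. Otherwise the orbit of $d-1$ or $d$ would leave $\Sigma$, giving $\gamma\in J$, and that orbit would be $O$. Let $k\in J$. If $k(1)\in\{d-1,d\}$, then $s_1(k)=\gamma^{\pm1}k\alpha^{-1}$ sends $1$ outside $\Sigma$. Hence $J$ preserves $\{1,2\}$. If $k(1)=2$, then $s_d(k)=\gamma^{\pm1}k\gamma$ sends $2$ into $\{d-1,d\}$. So $J$ fixes $1$ and $2$. It is then normalized by $\alpha$, whence $J\le U$.
\end{proof}

In type II, choose an involution $\sigma\in\Sym(d)$ and $z\in\Sym(d-1)$. Put $u_i=(i\ d)$ for $i<d$ and $u_d=z$. Put $f_i=(u_i,1)$ and $t(cf_i)=\theta(c)f_{\sigma(i)}$. Then
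\begin{equation}\label{eq:s}
s_i(a,b)=\big(u_{\sigma(j)}^{-1}\,b\,u_{\sigma(i)},\ u_j\,a\,u_i^{-1}\big),\qquad j=a(i).
\end{equation}
We use three choices:
\begin{enumerate}[(1)]
\item $\sigma=(1\,2)$, and $z=(1\,2\cdots e)$ or $(2\,3\cdots e)$, with $e=d-1$;
\item the same with $e=d-3$, where $d\ge8$;
\item $\sigma=(1\ d)(m\ \,m+1)$ and $z=(1\,2\cdots m)$, with $m\in\{d-3,d-2\}$ odd.
\end{enumerate}

\begin{lem}\label{lem:II}
Let $J\ne1$ be invariant, with $J\le H^\infty$ in case (2). Then $J\ge H^\infty$.
\end{lem}
\begin{proof}
Let $J'=\{a\mid(a,1)\in J\}$ and $J''=\{b\mid(1,b)\in J\}$. By \eqref{eq:s}, $J'_i=u_i^{-1}J''u_i$ for all $i$.

\smallskip\noindent\textbf{Step 1.} \textit{If $J''\ne1$, then $J\ge H^\infty$.}
Let $b\in J''$ with $b(i)=j\ne i$. Then $J'$ contains $(u_ibu_i)(u_jbu_j)^{-1}=(i\ d)(j\ \,b(j))$. So $J''$ contains $(i\ l)(j\ \,b(j))$ for each $l\notin\{i,j,b(j),d\}$. There are at least two such $l$, so $J''$ contains a $3$-cycle $(p\,q\,r)$. Then $(p\,q\,d)\in J'$, and $(p\,q\,l)\in J''$ for all $l\ne p,q,d$. Hence $J''\ge\Alt(d-1)$ and $J'\ge\Alt(d)$.

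\smallskip
Assume from now on that $J''=1$, so that $J'$ is semiregular. For $k=(a,b)\in J$, let $I$ be the set of $i$ with $\sigma(i)\ne d$ and $\sigma a(i)\ne d$. For $i\in I$, the first coordinate of $s_i(k)$ is $c_ib$, where
\[
c_i=(\sigma a(i)\ \,d)(b\sigma(i)\ \,d).
\]
Each $c_i$ is trivial or a $3$-cycle, and the non-trivial ones are distinct. If $i\ne d$ and $a(i)\ne d$, the second coordinate of $s_i(k)$ is $(a(i)\ \,d)(a(i)\ \,a(d))\,a$.

\smallskip\noindent\textbf{Step 2.} \textit{The stabilizer $J_d$ is trivial.}
Let $a(d)=d$. For the at least three indices $i\in I\setminus\{d\}$, we have $s_i(k)=(c_ib,a)$. The quotients $c_ic_{i'}^{-1}$ lie in $J'$ and move at most five points, so they are trivial. Hence all these $c_i$ are trivial, and $(b,a)\in J$.

In cases (1) and (2) this says that $b=\sigma a\sigma$. Applying the same relation to $s_d(k)=(z^{-1}bz,zaz^{-1})$ shows that $a$ commutes with $(\sigma z)^2\ne1$. The first coordinates of $J_d$ form a group normalized by $\langle\sigma,z\rangle=\Sym(e)$. That group therefore centralizes $\Alt(e)$, and so it is trivial.

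In case (3), suppose that $a(1)\ne1$. Then $(b,a)^{-1}s_1(k)=((p\ d)z,1)$ for some $p<d$. But $(p\ d)z$ has cycles of different lengths, whereas $J'$ is semiregular. So $a(1)=1$, and $b$ is the conjugate of $a$ by $(m\ \,m+1)$. Now $s_d(k)=(b,zaz^{-1})$, so $a$ commutes with $z$ and fixes $1,\dots,m$. The same holds for $b$, since $(b,a)\in J_d$. Thus $a$ also fixes $m+1$, and $k=1$.

\smallskip\noindent\textbf{Step 3.} \textit{The contradiction.}
Let $k\ne1$, so that $a(d)\ne d$. The $d-2$ indices with $i\ne d$ and $a(i)\ne d$ give non-trivial elements $s_i(k)$ with distinct second coordinates. So $|J|\ge d-1\ge5$. As $J_d=1$, every non-trivial element of $J$ moves at least five points.

At least two of those indices lie in $I$. Since $J''=1$, the $c_i$ with $i\in I$ are not all trivial. If one of them is trivial, some quotient $c_ic_{i'}^{-1}$ is a $3$-cycle. If none is, then since $|I|\ge d-2$ there are $i\ne i'$ in $I$ with $\sigma a(i)=b\sigma(i')$. Then $c_ic_{i'}^{-1}\ne1$ moves at most four points. In both cases $s_i(k)s_{i'}(k)^{-1}$ gives a contradiction.
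\end{proof}

Let $H^+$ be the group of pairs $(a,b)$ with $a,b$ of equal sign. Taking signs in \eqref{eq:s} gives the following. In cases (1) and (2) with $z$ odd, both $H^\infty$ and $H^+$ are invariant. In case (1) with $z$ even, the least non-trivial invariant subgroup is $H^+$. In case (3) it is $H$. Finally, in case (2) every $s_i$ fixes $(w,w)$, where $w=(d-2\ \,d-1)$.

\subsection{Proof of Theorem~\ref{thm:exist}}

\begin{lem}\label{lem:giant}
In any of the constructions above, let $H_1\ge H^\infty$ be a minimal non-trivial invariant subgroup, of order $n$. Then the group $P$ induced by $LH_1$ on $H_1$ contains $\Alt(n)$.
\end{lem}
\begin{proof}
The group $P$ is primitive, and $H_1$ is both a regular subgroup and a stabilizer of degree $d$ in $P$. Let $g$ be attached to it. The number $n$ is not a prime power, and a prime in $(d/2,d]$ divides it once in type I, and once or twice in type II. The O'Nan--Scott theorem \cite[Chapter~4]{DM} leaves three cases.

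\smallskip\noindent\textbf{Case (1).} \textit{$P$ is almost simple.}
If $P\not\ge\Alt(n)$, Theorem~\ref{thm:LPS}(iii) gives $\soc(P)=\Alt(m)$ with $m\ge d+2$. However, $H_1^*$ and $H_1^{*g}$ generate the socle, and together they move at most $d+1$ letters. This is a contradiction.

\smallskip\noindent\textbf{Case (2).} \textit{$P$ is of diagonal type, with socle $T^{j+1}$ and $n=|T|^j$, $j\le2$.}
Here $P/\soc(P)$ is solvable, so $H^\infty\le\soc(P)$ and $|T|\ge d!/2$. Hence $j=1$. In type I we get $T\cong\Alt(d)$, and $t$ fixes at least half of the points. No non-trivial element does so in this diagonal action.

In type II we have $|T|\le4|H^\infty|$, so $H^\infty$ does not embed in $T$. Its two simple factors then lie in different factors of $T^2$, and $g$ swaps these by Lemma~\ref{lem:normal}(iii). Thus $T^2=H_1^*\times H_1^{*g}$ and $n=d!/2$, which is false.

\smallskip\noindent\textbf{Case (3).} \textit{$P\le\Sym(m)\wr\Sym(2)$ acts on a grid, with $n=m^2$.}
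We are in type II, and $d$ or $2d$ is a square, so $d\ge8$. Let $P_0$ be the subgroup of index $2$ that maps rows to rows.

Since $|H_1|_3$ does not divide $m$, some $x\in H_1$ of order $3$ fixes a row. Each coordinate of $x$ commutes with an odd permutation, so $\mathrm C_{H_1}(x)$ maps onto $H_1/H^\infty$. If $H_1\not\le P_0$, it follows that $x$ also fixes a column, and hence a point. This contradicts regularity.

So $H_1\le P_0$. Then every edge inversion of $LH_1$ acts outside $P_0$, and fixes at most $\sqrt n$ points. But $\sigma$ fixes at least $d-4$ points $i<d$. For such an $i$, the inversion $f_i^{-1}tf_i\in L$ fixes $(u_i^{-1}bu_{i'},b)$ for all $b\in\Sym(d-1)$ and all $\sigma$-fixed $i'<d$. At least $(d-4)\sqrt{n/d}>\sqrt n$ of these points lie in $H_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Put $d=d_2$. By Lemmas~\ref{lem:I} and~\ref{lem:II}, each of
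\[
\Alt(d),\quad\Sym(d),\quad\Alt(d)\times\Alt(d-1),\quad H^+,\quad\Sym(d)\times\Sym(d-1)
\]
is the least non-trivial invariant subgroup $H_1$ in some construction. By Lemmas~\ref{lem:giant} and~\ref{lem:realize}, the five numbers $|H_1|-1$ are realized. The first, third and fourth groups have index $2$ in an invariant subgroup. There $L$ is self-normalizing, as no invariant subgroup has order $2$. So the orders of these three groups are realized over $\Sym(d)$. This accounts for all of $\mathcal E(d)$.
\end{proof}

\begin{cor}\label{cor:sym}
If $d\ge8$ and $F=\Alt(d)$ or $\Sym(d)$, every element of $\DD(F)$ is realized over $F$. Moreover $\DD(\Sym(d))=\mathcal E(d)$.
\end{cor}
\begin{proof}
Lemma~\ref{lem:normal}(iii) holds for vertex stabilizers of $F$-pairs, with the same proof. For $F=\Alt(d)$ they are perfect, so only (a) occurs. The two resulting values, $d!/2-1$ and $d!(d-1)!/4-1$, were realized above over $\Alt(d)$.

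For $F=\Sym(d)$ we get $\DD(F)\subseteq\mathcal E(d)$, and only these same two values remain to be realized. Use Lemma~\ref{lem:I'}, and case (2) of Lemma~\ref{lem:II} with $z$ odd. In each, $H^\infty$ is a minimal non-trivial invariant subgroup, and there is an invariant subgroup of order $2$ outside it. The latter normalizes $L$, so Lemmas~\ref{lem:giant} and~\ref{lem:realize} apply.
\end{proof}

\subsection{The other $2$-transitive groups}\label{sec:random}

\begin{prop}\label{prop:random}
Let $F\not\ge\Alt(d)$ be $2$-transitive of large degree $d$. Then every element of $\DD(F)$ is realized over $F$.
\end{prop}
\begin{proof}
Take an $F$-pair $L\le\Lambda$ giving the element. Write $\Lambda=H*_CE$, where $H$, $C$ and $E$ stabilize a vertex, an oriented edge and the underlying edge. In case (c), let $U\le H$ be generated by the given involution; otherwise let $U=1$. Then $\Omega=\Lambda/LU$ is isomorphic to $H/U$ as an $H$-set.

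Put $\Lambda_1=\Lambda_0$ in case (b), and $\Lambda_1=\Lambda$ otherwise. Let $H_1=H\cap\Lambda_1$ and $C_1=C\cap\Lambda_1$, and choose $t\in(E\cap\Lambda_1)\setminus C$. We shall keep the action of $H$ on $\Omega$ and change that of $t$ at random.

Call a number \emph{moderate} if it is at most $\exp(\log^{O(1)}d)$. By Theorem~\ref{thm:TW}, the order of $H$ and the number of its subgroups are moderate. A non-trivial element of $F$ moves at least $d/8$ points \cite[Theorem~5.4A]{DM}. Note also that if the action of $H$ on $H/J$ extends to $\Lambda$ and $J\ne1$, then $J\not\le H^{[1]}$. Otherwise the point stabilizers in $C$ would be the conjugates of $J$, and would generate a subgroup of $C$ normalized by $H$ and $t$.

It follows that $C$ has at least $d/16$ regular orbits on $\Omega$, and $t$ permutes them. If their number is odd, set aside one that is $t$-invariant. Call the remaining $m\ge d/17$ orbits \emph{active}. Choose a uniformly random perfect matching of the active orbits. For each matched pair $\{O,O'\}$, fix $\omega\in O$ and choose $t\omega$ uniformly in $O'\cap H_1\omega$. This makes $O\cup O'$ a regular $E$-set. Leave $t$ unchanged elsewhere.

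We obtain a new action of $\Lambda$, in which $\Lambda_1$ preserves each $H_1$-orbit. Suppose that $t$ has been revealed on some matched pairs, and that $\omega$ lies in an unrevealed active orbit. Then $t\omega$ is uniform among the points of $H_1\omega$ in the other unrevealed active orbits.

\smallskip\noindent\textbf{Step 1.} \textit{Blocks.}
Fix $J$ with $U<J<H$ and $J\not\ge H_1$. We show that $t$ preserves the fibres of $\Omega\to H/J$ with probability at most $(5/6)^{\lfloor d/200\rfloor}$. We may assume that it does so for some outcome.

Call an active orbit \emph{shared} if another $C$-orbit has the same image in $H/J$. Call it \emph{skew} if the stabilizers in $C$ of the fibres meeting it are not normal in $C$. If $U=1$, at least $d/8-1$ active orbits are shared, because $J\not\le H^{[1]}$.

If $U\ne1$, every active orbit is shared or skew. To see this, conjugate $U\le J$ so that the orbit contains the base point; then $U\not\le C$. If the orbit is not shared, then $|J:J\cap C|=2$. If it is not skew either, then $J\cap C$ is normal in $\langle C,U\rangle=H$. It is then the kernel of $C$ on $H/J$, so it is normalized by $t$ and is trivial. This gives $J=U$, a contradiction.

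Now test an unrevealed orbit $O\ni\omega$ of either kind. If $O$ is skew, the fibre of $t\omega$ must have a prescribed non-normal stabilizer in $C$. This has probability at most $1/2$.

If $O$ is shared with $O'$, first reveal $t$ on $O'$. With probability at least $1/2$ this does not reveal $O$, and then the fibre of $t\omega$ is prescribed. If $C_1$ stabilizes that fibre, the fibre lies in one $C$-orbit, since $C_1$ is maximal in $H_1$ and $\mathrm N_H(C_1)=C$. Otherwise the fibre contains at most half of each $C_1$-orbit. Either way, $t\omega$ lands in it with probability at most $2/3$.

Each test is thus passed with conditional probability at most $5/6$, and reveals at most four orbits. We can run $\lfloor d/200\rfloor$ tests with half of the active orbits still unrevealed. This proves the bound.

Summing over $J$, with probability $1-o(1)$ the only non-trivial blocks of $\Lambda$ are the two $H_1$-orbits in case (b). The group $P=\langle H_1,t\rangle$ induced on an $H_1$-orbit $\Omega_1$, of size $n$, is then primitive.

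\smallskip\noindent\textbf{Step 2.} \textit{Primitive groups not containing $\Alt(n)$.}
By \cite[Theorem~1.1]{Mar}, such a group of large degree is of one of two kinds. Either it has order at most $n^{1+\log_2n}$, or it lies in $\Sym(a)\wr\Sym(r)$ acting on $r$-tuples of $k$-subsets, with $k\le a/2$ and $2\le kr\le\log_2n$.

There are at most $n^{O(\log n)}$ conjugacy classes of primitive groups of degree $n$ \cite{PS}. If $P$ is of the first kind, the restriction of $t$ to $\Omega_1$ is determined by a class representative, an embedding of $H_1$ in it, one further element, and one of at most $n$ equivariant identifications of the underlying sets. This gives a moderate number of possibilities, each of probability at most $2^{-m/2}$.

If $P$ is of the second kind, it permutes the $ar$ sets of tuples having a given letter in a given entry. Each point lies in $kr$ of these sets. So each set is a union of at most $kr$ orbits of its stabilizer in $H_1$, and the family is determined by its $kr$ members through one point. The number of possible $H_1$-invariant families is therefore moderate.

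Given a family, join two points if they lie in $kr-1$ common members. This gives a connected graph of degree $rk(a-k)\le\sqrt{2n}\log_2n$, which $t$ must preserve. Reveal one matched pair. Then repeatedly choose a point $\omega$ in an unrevealed orbit adjacent to a point where $t$ is known. The point $t\omega$ must be a neighbour of a known point. During the first $\lfloor m/5\rfloor$ steps it is uniform on at least $n/40$ points, so each step succeeds with probability at most $1/2$. The total probability of the second kind is again $o(1)$.

\smallskip
Hence some outcome has $P\ge\Alt(n)$ and no block of size $2$. Let $L'$ be a point stabilizer for this action, taken in $\Lambda$ in cases (a) and (b), and in $\Lambda_0$ in case (c). Then $L'\le\Lambda$ is an $F$-pair. The group $L'$ is self-normalizing in case (b), and is normalized by a conjugate of $U$ in case (c). Lemma~\ref{lem:realize} realizes $h-1$, $h/2$ and $h/2-1$ respectively.
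\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If $d_1\in\DD(F)$ is large, then $d_2$ is large by Theorem~\ref{thm:TW}. So $d_1$ is realized over $F$, by Corollary~\ref{cor:sym} or Proposition~\ref{prop:random}.
\end{proof}

\end{document}
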